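\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{A counting proof that the free group\\ defines no infinite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, by counting, of the theorem of Byron and Sklinos that a non abelian free group defines no infinite field.
\end{abstract}

\section{Introduction}

The solution of Tarski's problem \cite{Sel6,KM06} and Sela's proof of stability \cite{Sel8} made it natural to ask which groups and fields can be defined in a non abelian free group. Pillay \cite{Pil} conjectured that no infinite field can. The first results concerned special sets. Proper definable subgroups are cyclic \cite{KM13,PPST}, and Sklinos showed that a definable set which gains points when the rank increases carries no definable abelian group law (see \cite[\S2]{Skl2}). Byron and Sklinos \cite{BS} then proved:

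\begin{thmIntro}[Byron--Sklinos]\label{Main}
Every field definable, with parameters, in a non abelian free group is finite.
\end{thmIntro}

Their proof starts from Sela's Diophantine envelopes and from his theorem comparing the test sequences of a tower. It builds twin towers and their symmetric closures, and proves new Merzlyakov-type theorems, in order to show that a definable abelian group is internal to centralizers. It then shows that centralizers are pure groups, and concludes with theorems of Wagner and Pillay on one-basedness. Sklinos \cite{Skl2} extended this strategy to interpretable fields. These are the only earlier proofs we know.

We keep the envelope theorem and stability, and need none of the other steps just listed. In their place we prove an inequality. The \emph{length} $|\bar b|$ of a tuple in a free group with a fixed basis is the largest word length of its entries.

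\begin{thmIntro}\label{Product}
Let $(X,\odot)$ be a group definable in a non abelian free group of finite rank. There is a constant $M$ such that, for every $R\geq2$ and every set $A\subseteq X$ of tuples of length at most $R$,
$$\#(A\odot A)\ \geq\ (\#A)^2/R^{M}.$$
\end{thmIntro}

The argument has two parts. First, a definable function increases length at most linearly, and on inputs of length at most $R$ it copies letters according to one of polynomially many templates. The Cauchy--Schwarz inequality turns this into Theorem \ref{Product}. Second, in an infinite definable field, $n$ rounds of algebraic operations produce a set of at least $2^{2^n}$ elements which is nearly closed under addition. The lengths of these elements are only exponential in $n$, which Theorem \ref{Product} forbids.

Several ideas come from earlier work. Envelopes are applied to relations with finite fibres in \cite{Skl1} and \cite[\S6.3]{BS}. The linear bound is a standard consequence of Sela's definition of flexibility; see \cite{Deb} for linear bounds on witnesses of positive formulas. The relabelling in Lemma \ref{Copy} is a familiar device for word equations \cite{PR}, and is related to the cut equations of \cite{KM13} and to Sela's covering theorems for rigid and solid solutions \cite[\S1]{Sel3}. For the multiplication of the free group itself, Theorem \ref{Product} follows from Haagerup's inequality \cite{Haa}, and a sharp form is in \cite{SY}. Our use of it is modelled on Jolissaint's observation that amenable groups with rapid decay have polynomial growth \cite{Jol}.

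As noted in \cite{BS}, Theorem \ref{Main} passes to all models of the theory by elimination of $\exists^\infty$ \cite{Skl1}. We do not reprove the description of definable abelian groups, or the extension to interpretable fields.

Section \ref{MT} states the model theory we quote. Section \ref{Solid} proves two lemmas on solid limit groups, and Section \ref{Env} transfers them to definable relations. The two theorems are proved in Section \ref{Proof}.

\section{Some model theory}\label{MT}

Throughout, a definable set is a subset of a cartesian power defined by a formula with parameters. We quote three results. The last two are needed only in positive characteristic.

\begin{fact}[\cite{Sel6,KM06}]\label{Chain}
A non abelian free factor of a free group is an elementary subgroup.
\end{fact}

\begin{fact}[Sela \cite{Sel8}]\label{Stable}
Non abelian free groups are stable. Hence so is every field definable in one.
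\end{fact}

\begin{fact}[Scanlon; see \cite{KSW}]\label{AS}
In an infinite stable field of characteristic $p>0$, the map $t\mapsto t^p-t$ is surjective.
\end{fact}

The parameters of a definable field lie in a non abelian free factor of finite rank. By Fact \ref{Chain}, if the field is infinite then the same formulas define an infinite field in that factor. So from now on $\F$ is a non abelian free group with a fixed finite basis $\bar a$.

\section{Solid limit groups}\label{Solid}

In this section we show that strictly solid morphisms can be chosen of linear length, and that their letters are copied from the parameters. Here and in the next section, morphisms are between groups containing $\F$ and are the identity on $\F$.

\subsection{Flexible morphisms}

A sequence of morphisms $s_n:B\to\F$, with $B$ finitely generated, is \emph{convergent} if each element of $B$ is killed either by almost all $s_n$ or by finitely many. The elements of the first kind form the \emph{stable kernel}, and the quotient by it is a \emph{limit group}. Every sequence has a convergent subsequence, by a diagonal argument. Limit groups are finitely presented \cite[\S4]{Sel1}.

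Let $B$ be a limit group and $\bar y$ a finite tuple in $B$. Suppose that $B$ is solid with respect to $H=\langle\F,\bar y\rangle$; as in \cite{BS}, this includes Sela's rigid groups. The modular group $\Mod_H(B)$ is a group of automorphisms of $B$ fixing $H$ pointwise. Fix a generating tuple $\bar g$ of $B$. A morphism $s$ from $B$ to a free group with a fixed basis is \emph{short} if $|s(\bar g)|\leq|s\sigma(\bar g)|$ for all $\sigma\in\Mod_H(B)$. Every morphism becomes short after precomposition with some $\sigma$.

We need only the following parts of Sela's definitions of flexibility and of strictly solid families. See \cite[\S10]{Sel1} and \cite[\S1]{Sel3}, or the summary in \cite[\S4.2]{Skl1}.

\begin{fact}\label{Flex}
\
\begin{itemize}
\item[(i)] Let $(s_n)_{n\geq1}:B\to\F$ be a convergent sequence such that either
\begin{itemize}
\item[(a)] each $s_n$ is short and $|s_n(\bar g)|>2^n(2+|s_n(\bar y)|)$; or
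\item[(b)] each $s_n$ factors through a short epimorphism $B\to\F*\mathbb Z$ that maps $H$ onto $\F$.
\end{itemize}
Then the quotient of $B$ by the stable kernel is a \emph{flexible quotient}. A morphism $s:B\to\F$ is \emph{flexible} if $s\sigma$ factors through a flexible quotient for some $\sigma\in\Mod_H(B)$.
\item[(ii)] A \emph{strictly solid family} is a non empty set of morphisms $B\to\F$ that agree on $H$. It is closed under precomposition with $\Mod_H(B)$ and contains no flexible morphism.
\end{itemize}
\end{fact}

We say \emph{family} for short. When $B$ is rigid, a family is a single rigid morphism.

\begin{lemma}\label{Linear}
For every finite $S\subseteq B$ there is a constant $\lambda$ such that each family contains a morphism $s$ with $|s(g)|\leq\lambda(2+|s(\bar y)|)$ for all $g\in S$.
\end{lemma}

\begin{proof}
Each family contains a short morphism, which is not flexible. The elements of $S$ are fixed words in $\bar g$, so it is enough to bound $|s(\bar g)|/(2+|s(\bar y)|)$ over all short non flexible $s$. If there is no bound, some convergent sequence $(s_n)$ of non flexible morphisms satisfies (a). The resulting flexible quotient is finitely presented, so $s_n$ factors through it for large $n$. This is a contradiction.
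\end{proof}

\subsection{Templates}

We identify the elements of $\F$ with reduced words.

\begin{definition}
A \emph{template} is a tuple $\tau$ of words in the letters $\bar a^{\pm1}$ and in symbols $Y_{i,j}^{\pm1}$. It \emph{reads} the position $(i,j)$ if $Y_{i,j}$ or its inverse occurs in it. It \emph{spells $\bar b$ from $\bar c=(c_1,\ldots,c_k)$} if $c_i$ has a $j$-th letter whenever $\tau$ reads $(i,j)$, and substituting that letter for $Y_{i,j}$ gives the reduced words of $\bar b$ letter for letter, with no cancellation.
\end{definition}

If $\tau$ spells $\bar b$ from $\bar c$ and $\bar b'$ from $\bar c'$, then, since nothing cancels,
\begin{equation}\label{Read}
\bar b=\bar b'\iff \bar c\text{ and }\bar c'\text{ agree in every position that $\tau$ reads.}
\end{equation}

\begin{lemma}\label{Copy}
Let $\bar z$ be a finite tuple in $B$. There is a finite set $S\subseteq B$, containing the entries of $\bar z$, with the following property. For every non flexible $s:B\to\F$, the tuple $s(\bar z)$ is spelled from $s(\bar y)$ by a template that depends only on the lengths $(|s(g)|)_{g\in S}$.
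\end{lemma}

\begin{proof}
Since $B$ is finitely presented, there is a finite $S\subseteq B$, containing the entries of $\bar a$, $\bar y$ and $\bar z$, such that $B$ is presented by $S$ and the relations $gg'=g''$ that hold among elements of $S$.

For each $g\in S$ take a segment $I_g$ with $|s(g)|$ edges, labelled by the word $s(g)$. Reversing an oriented edge inverts its label. For each relation $gg'=g''$ we can write, without cancellation,
$$s(g)=uv,\qquad s(g')=v^{-1}w,\qquad s(g'')=uw,$$
and the lengths of $u,v,w$ are determined by those of $s(g),s(g'),s(g'')$. Match the two copies of $u$ edge by edge, and do the same for $v$ and for $w$. These matchings generate an equivalence relation on the oriented edges of the segments. It is compatible with reversal and depends only on the lengths $(|s(g)|)_{g\in S}$. Equivalent edges have the same label, so no edge is equivalent to its reverse.

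We claim that every class contains an edge of some $I_g$ with $g$ an entry of $\bar a$ or $\bar y$. Suppose that a class $E$, with label $e$, does not. Relabel the edges of $E$ by a new letter $t$, and their reverses by $t^{-1}$. Matched edges still have equal labels, so the new words satisfy the defining relations of $B$. They define a morphism $\eta:B\to\F*\langle t\rangle$ with $\eta(H)=\F$. Moreover $s=\nu\eta$, where $\nu:\F*\langle t\rangle\to\F$ sends $t$ to $e$.

The new words are reduced, because the old ones are, and one of them involves $t$. Hence $\eta(B)$ properly contains $\F$. By Kurosh's theorem, $\eta(B)=\F*\mathbb Z*\Gamma$ for some free group $\Gamma$. Retract this group onto $\F*\mathbb Z$ by applying $\nu$ on $\Gamma$. We obtain an epimorphism $\eta':B\to\F*\mathbb Z$ through which $s$ factors, with $\eta'(H)=\F$. Choose $\sigma\in\Mod_H(B)$ such that $\eta'\sigma$ is short. The constant sequence $s\sigma$ satisfies condition (b) of Fact \ref{Flex}, so $s$ is flexible. This contradiction proves the claim.

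For each entry $z$ of $\bar z$ and each edge of $I_z$, choose an equivalent edge as in the claim, using only the equivalence relation. Record its label if it lies in the segment of a basis element. Otherwise it is the $j$-th edge of some $I_{y_i}$, or the reverse of that edge, and we record $Y_{i,j}$ or $Y_{i,j}^{-1}$ accordingly. The recorded words form the template.
\end{proof}

\section{Diophantine envelopes and an application}\label{Env}

We now state Sela's envelope theorem and use it to apply the two lemmas to arbitrary formulas.

\subsection{Graded completions and test sequences}

A \emph{graded completion} is a group $G$ built in finitely many floors over a solid limit group $B$, its \emph{base}. Each floor retracts onto the one below, so there is a retraction $\rho:G\to B$. Over each family $\mathcal F$ of $B$ lies a \emph{fibre} of morphisms $G\to\F$ whose restrictions to $B$ belong to $\mathcal F$. It contains $s\rho$ for every $s\in\mathcal F$. See \cite[\S\S1,3]{Sel2} and \cite[Definition 1.4]{Sel9}. Of test sequences we use only that they are generic for equations.

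\begin{fact}\label{Generic}
Let $(h_n):G\to\F$ be a test sequence in the fibre over $\mathcal F$, and let $g\in G$ and $b\in\F$. If $h_n(g)=b$ for infinitely many $n$, then $s\rho(g)=b$ for every $s\in\mathcal F$.
\end{fact}

This comes directly from the construction. Specializing the base to $\mathcal F$ gives a tower $T$ over $\F$ and a morphism $\pi:G\to T$ through which every $s\rho$ factors. A test sequence in the fibre has the form $h_n=k_n\pi$, where $(k_n)$ is a test sequence of $T$. A test sequence of a tower kills each non trivial element only finitely often, so $\pi(g)=b$.

For $L\subseteq\F^m\times\F^k$ and $\bar c\in\F^k$, write $L(\bar c)=\{\bar b:(\bar b,\bar c)\in L\}$. The following is part of \cite[Theorem 1.5(2)]{Sel9}. It is also quoted, as Sela's theorem, in \cite[\S6.3]{BS}.

\begin{theorem}[Sela]\label{Envelope}
Let $L\subseteq\F^m\times\F^k$ be definable. There are finitely many graded completions $G_i$, each with an $m$-tuple $\bar x_i$ in $G_i$ and a $k$-tuple $\bar y_i$ in its base $B_i$, such that $B_i$ is solid with respect to $\langle\F,\bar y_i\rangle$ and the following holds.

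Whenever $L(\bar c)\neq\emptyset$, there are an index $i$, a family $\mathcal F$ of $B_i$ whose members send $\bar y_i$ to $\bar c$, and a test sequence $(h_n):G_i\to\F$ in the fibre over $\mathcal F$ with $h_n(\bar x_i)\in L(\bar c)$ for all $n$.
\end{theorem}

\subsection{Relations with finitely many values}

\begin{proposition}\label{Definable}
Let $L\subseteq\F^m\times\F^k$ be definable. There are a constant $C$ and, for each $R\geq2$, a set $\mathcal T_R$ of at most $R^C$ templates with the following property. If $|\bar c|\leq R$ and $L(\bar c)$ is finite and non empty, then some $\bar b\in L(\bar c)$ has length at most $CR$ and is spelled from $\bar c$ by a template in $\mathcal T_R$.
\end{proposition}

\begin{proof}
Take the completions of Theorem \ref{Envelope}, with their retractions $\rho_i:G_i\to B_i$, and put $\bar z_i=\rho_i(\bar x_i)$. Let $S_i\subseteq B_i$ be given by Lemma \ref{Copy} for $\bar z_i$, and let $\lambda$ satisfy Lemma \ref{Linear} for all the $S_i$.

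Given $\bar c$, take $i$, $\mathcal F$ and $(h_n)$ as in Theorem \ref{Envelope}. Since $L(\bar c)$ is finite, some $\bar b\in L(\bar c)$ equals $h_n(\bar x_i)$ for infinitely many $n$. By Fact \ref{Generic}, $s(\bar z_i)=\bar b$ for all $s\in\mathcal F$. By Lemma \ref{Linear} we can choose $s\in\mathcal F$ with $|s(g)|\leq2\lambda R$ for all $g\in S_i$. In particular $|\bar b|\leq2\lambda R$.

By Lemma \ref{Copy}, $\bar b$ is spelled from $\bar c$ by a template that depends only on $i$ and on $(|s(g)|)_{g\in S_i}$. These data take at most $\sum_i(2\lambda R+1)^{\#S_i}$ values. For a large enough $C\geq2\lambda$, this is at most $R^C$ for all $R\geq2$.
\end{proof}

\section{Main proof}\label{Proof}

We first prove the inequality for definable groups, and then show that the additive group of an infinite field would violate it. In this section single letters denote tuples.

\subsection{Definable groups}

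\begin{proof}[Proof of Theorem \ref{Product}]
Apply Proposition \ref{Definable} to the graph of $\odot$. By the pigeonhole principle there are a template $\tau$ and a set $P\subseteq A\times A$ with $\#P\geq(\#A)^2/R^C$, such that $\tau$ spells $x\odot y$ from $(x,y)$ for all $(x,y)\in P$.

For first coordinates $x,x'$ of pairs in $P$, write $x\sim x'$ if they agree in all the positions of the first argument that $\tau$ reads. Let $n(x)$ be the size of the class of $x$.

Fix $y\in A$. If $(x,y),(x',y)\in P$ and $x\sim x'$, then $x\odot y=x'\odot y$ by \eqref{Read}, so $x=x'$. Thus the elements $x$ with $(x,y)\in P$ lie in distinct classes, whose sizes add up to at most $\#A$. Summing over $y$ gives
$$\sum_{(x,y)\in P}n(x)\leq(\#A)^2.$$

Fix $z\in A\odot A$. The pairs in $P$ with product $z$ have distinct first coordinates, and by \eqref{Read} these lie in a single class. So the sum of $1/n(x)$ over these pairs is at most $1$. Summing over $z$ gives
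$$\sum_{(x,y)\in P}\frac1{n(x)}\leq\#(A\odot A).$$

By Cauchy--Schwarz, $(\#P)^2\leq(\#A)^2\cdot\#(A\odot A)$. The theorem follows with $M=2C$.
\end{proof}

\subsection{Definable fields}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $(K,+,\cdot)$ is an infinite field definable in $\F$, and let $K_R$ be the set of its elements of length at most $R$. Proposition \ref{Definable}, applied to the two operations, gives $C\geq1$ such that
$$K_R+K_R\subseteq K_{CR}\quad\text{and}\quad K_R\cdot K_R\subseteq K_{CR}\qquad\text{for all }R\geq2.$$
We will find constants $R_0\geq2$ and $D\geq1$, and sets $A_n$, such that
\begin{equation}\label{Sets}
A_n\subseteq K_{R_0D^n},\qquad \#A_n\geq2^{2^n},\qquad \#(A_n+A_n)\leq2\,\#A_n.
\end{equation}
Theorem \ref{Product} for $(K,+)$ then gives $2^{2^n}\leq\#A_n\leq2(R_0D^n)^M$, which is false for large $n$. In both cases below, $R_0$ is chosen so that $A_0\subseteq K_{R_0}$.

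\medskip\noindent
{\bf Characteristic zero.} Let $A_n=\{0,1,\ldots,2^{2^n}\}\subseteq K$. Division by $2^{2^n}$ with remainder shows that $A_{n+1}\subseteq A_n\cdot A_n+A_n$. So \eqref{Sets} holds with $D=C^2$.

\medskip\noindent
{\bf Characteristic $p>0$.} By Facts \ref{Stable} and \ref{AS}, for each $c\in K$ the equation $t^p-t=c$ has a finite non empty set of solutions in $K$. By Proposition \ref{Definable} we may enlarge $C$ so that one of them lies in $K_{CR}$ whenever $c\in K_R$ and $R\geq2$.

Let $A_0$ be the prime field, and suppose that $A_n\subseteq K_R$ is a finite subfield. The map $t\mapsto t^p-t$ is not injective on $A_n$, so some $c\in A_n$ is not in the image of $A_n$. Choose $t\in K_{CR}$ with $t^p-t=c$, and put $A_{n+1}=A_n(t)$. This is an Artin--Schreier extension of degree $p$. Its elements are
$$\alpha_0+t\bigl(\alpha_1+t(\cdots+t\,\alpha_{p-1})\bigr),\qquad \alpha_0,\ldots,\alpha_{p-1}\in A_n.$$
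Each is obtained from elements of $K_{CR}$ by $2p-2$ operations, so $A_{n+1}\subseteq K_{C^{2p-1}R}$. Since $\#A_n=p^{p^n}$ and $A_n+A_n=A_n$, condition \eqref{Sets} holds with $D=C^{2p-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Byron and R. Sklinos, \emph{Fields definable in the free group}, Trans. Amer. Math. Soc. Ser. B 6 (2019), 297--345. Section numbers refer to arXiv:1512.07922.

\bibitem{Deb} C. Debruille, \emph{Elementarily bounded groups}, arXiv:2612.32379.

\bibitem{Haa} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

\bibitem{Jol} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem{KSW} I. Kaplan, T. Scanlon and F. O. Wagner, \emph{Artin--Schreier extensions in NIP and simple fields}, Israel J. Math. 185 (2011), 141--153.

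\bibitem{KM06} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra 302 (2006), 451--552.

\bibitem{KM13} O. Kharlampovich and A. Myasnikov, \emph{Definable sets in a hyperbolic group}, Internat. J. Algebra Comput. 23 (2013), 91--110.

\bibitem{PPST} C. Perin, A. Pillay, R. Sklinos and K. Tent, \emph{On groups and fields interpretable in torsion-free hyperbolic groups}, M\"unster J. Math. 7 (2014), 609--621.

\bibitem{Pil} A. Pillay, \emph{Forking in the free group}, J. Inst. Math. Jussieu 7 (2008), 375--389.

\bibitem{PR} W. Plandowski and W. Rytter, \emph{Application of Lempel--Ziv encodings to the solution of word equations}, ICALP 1998, Lecture Notes in Comput. Sci. 1443, 731--742.

\bibitem{SY} M. Saks and G. Yehuda, \emph{Growth of approximate groups in hyperbolic groups}, arXiv:2606.13632.

\bibitem{Sel1} Z. Sela, \emph{Diophantine geometry over groups I: Makanin--Razborov diagrams}, Publ. Math. IH\'ES 93 (2001), 31--105.

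\bibitem{Sel2} Z. Sela, \emph{Diophantine geometry over groups II: Completions, closures and formal solutions}, Israel J. Math. 134 (2003), 173--254.

\bibitem{Sel3} Z. Sela, \emph{Diophantine geometry over groups III: Rigid and solid solutions}, Israel J. Math. 147 (2005), 1--73.

\bibitem{Sel6} Z. Sela, \emph{Diophantine geometry over groups VI: The elementary theory of a free group}, Geom. Funct. Anal. 16 (2006), 707--730.

\bibitem{Sel8} Z. Sela, \emph{Diophantine geometry over groups VIII: Stability}, Ann. of Math. 177 (2013), 787--868.

\bibitem{Sel9} Z. Sela, \emph{Diophantine geometry over groups IX: Envelopes and imaginaries}, arXiv:0909.0774. Numbering refers to the revised version.

\bibitem{Skl1} R. Sklinos, \emph{The free group does not have the finite cover property}, Israel J. Math. 227 (2018), 563--595; arXiv:1312.0586.

\bibitem{Skl2} R. Sklinos, \emph{Fields interpretable in the free group}, arXiv:2012.14468.

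\end{thebibliography}

\end{document}
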